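\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\hookr}{\hookrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fr}{Fra\"\i ss\'e}

\begin{document}

\title{A direct construction of the universal AF-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
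Ghasemi and Kubi\'s proved that finite-dimensional $C^*$-algebras with
left-invertible embeddings form a \Fr{} category, whose limit maps onto every
separable AF-algebra and retracts onto every limit of a sequence in the
category. We give a short, self-contained proof. The limit is defined by one
recursive formula, from which the surjections can be read off. A single lifting
lemma then gives the splittings, the \Fr{} condition and the amalgamation
property. As a complement, we determine all retracts of the limit.
\end{abstract}

\maketitle

\section{Introduction}

Every nonempty zero-dimensional compact metrizable space embeds into the Cantor
set, and every nonempty closed subset of the Cantor set is a retract of it. In
algebraic terms, one first maps $C(2^{\mathbb N})$ onto a given unital
commutative separable AF-algebra, and then finds that the surjection splits. The
point of this note is that the same two steps, in the same order, work for
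noncommutative AF-algebras.

A homomorphism $\gamma:\B\to\A$ is \emph{left-invertible} if
$\pi\circ\gamma=\id_\B$ for some homomorphism $\pi:\A\to\B$. When such maps
exist, $\B$ is called a \emph{retract} of $\A$, and $\A$ a
\emph{split-extension} of $\B$. \Fr{} theory \cite{Fraisse} attaches a canonical
limit to a class of structures that can be amalgamated. It was adapted to metric
settings in \cite{BY, Kubis-ME} and applied to $C^*$-algebras in \cite{Eagle}.
Ghasemi and Kubi\'s discovered that left-invertible embeddings lead to a
noncommutative counterpart of $C(2^{\mathbb N})$.

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]\label{main}
Let $\FF$ be the category whose objects are the finite-dimensional
$C^*$-algebras and whose arrows are the left-invertible embeddings. Then $\FF$
is a \Fr{} category, and its \Fr{} limit $\A_\FF$ is a separable AF-algebra with
the following properties.
\begin{itemize}
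\item The limit of every sequence in $\FF$ is a retract of $\A_\FF$.
\item Every separable AF-algebra is a quotient of $\A_\FF$.
\end{itemize}
\end{theorem}

The proof in \cite{GK}, the only one we know of, has four stages. It passes to a
category of embedding-projection pairs and verifies ``proper'' amalgamation
there, which consists of four identities \cite[Theorem 7.2]{GK}. It obtains a
\Fr{} sequence from the general existence theorem of \cite{Kubis-ME}. It builds
the retractions by an intertwining that alternates proper amalgamation with the
\Fr{} condition \cite[Lemma 5.6]{GK}; see also \cite[Section 6]{Kubis-FS}.
Finally, it covers an arbitrary AF-algebra by an auxiliary one, to which the
statement about retracts applies \cite[Proposition 3.8]{GK}. The general theorem
on retracts of \Fr{} limits in \cite{Kubis-R}, which extends \cite{Dolinka},
also rests on strengthened forms of amalgamation.

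None of these stages is needed here. We use two observations instead.
\begin{enumerate}
\item Start from $0$ and keep adjoining, as new coordinates, all homomorphisms
from the current algebra into algebras of bounded dimension. Every homomorphism
from a term of the resulting sequence into a finite-dimensional algebra then
extends to a \emph{surjection} defined on a later term (Lemma~\ref{extension}).
\item A lift of a left-invertible embedding through a surjection of
finite-dimensional algebras extends to a section of that surjection
(Lemma~\ref{lifting}).
\end{enumerate}
Iterating (1) maps the limit onto any AF-algebra. Iterating (2) splits this map
when the connecting maps of the target are left-invertible. One application of
each gives the \Fr{} condition, with no error term. Thus the retractions are
deduced from the surjections, whereas \cite{GK} argues in the other direction.

Both observations have precedents. Property (1) is a relative of condition (D2)
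on Bratteli diagrams in \cite[Definition 4.1]{GK}. Connecting maps that keep the
old summands and add new ones occur in \cite[Section 4]{GMR} and throughout
\cite{GK}. Property (2) is an instance of the folklore fact that split
monomorphisms lift against product projections; the dual weak factorization
system is described in \cite{nLab}. Its proof fills in the missing coordinates
by means of a left inverse, a device also present in the proofs of
\cite[Lemma 4.5 and Theorem 7.2]{GK}. Our contribution is to reduce the whole
theorem to these two statements.

Section~\ref{pre} lists the background. Section~\ref{lift-sec} contains the
lifting lemma, and Section~\ref{univ-sec} constructs the algebra and proves both
universality properties. Section~\ref{fr-sec} identifies the algebra as the
\Fr{} limit, which completes the proof of Theorem~\ref{main}.
Section~\ref{ret-sec} is a complement, showing that $\A_\FF$ has no retracts
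besides those listed in the theorem.

\section{Preliminaries}\label{pre}

Homomorphisms are $*$-homomorphisms and need not be unital. As in \cite{GK}, the
zero algebra counts as a finite-dimensional $C^*$-algebra. A \emph{chain} is an
increasing sequence of finite-dimensional $C^*$-subalgebras of some
$C^*$-algebra, and an \emph{AF-algebra} is the closure of the union of a chain.
In particular, our AF-algebras are separable. A chain $(\B_k)$ is
\emph{left-invertible} if each inclusion $\B_k\subseteq\B_{k+1}$ is. The arrows
of $\FF$ are injective, so we regard every sequence in $\FF$ as a
left-invertible chain in its limit.

The proof of Theorem~\ref{main} uses only the following textbook facts; see
\cite[Chapter I and Sections III.1--III.2]{Davidson}.

\begin{enumerate}
\item[(P1)] A finite-dimensional $C^*$-algebra is a direct sum of matrix
algebras, and each of its ideals is a direct summand. Hence a surjection from
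such an algebra onto $\E$, with kernel $\J$, can be identified with the
coordinate projection $\E\oplus\J\to\E$.
\item[(P2)] Let $\D$ and $\E$ be finite-dimensional. Homomorphisms
$\rho,\rho':\D\to\E$ are conjugate by a unitary of $\E$ if and only if they have
the same multiplicities, that is, $\rho(p)$ and $\rho'(p)$ have equal ranks in
each matrix summand of $\E$ for every minimal projection $p\in\D$. In
particular, there are finitely many conjugacy classes.
\item[(P3)] Homomorphisms of $C^*$-algebras are contractive and have closed
range. In particular, homomorphisms from the terms of a chain into a fixed
$C^*$-algebra, each extending the previous one, have a common extension to the
closure of the union.
\end{enumerate}

\section{Lifting left-invertible maps}\label{lift-sec}

\begin{lemma}\label{lifting}
Suppose $\CC,\D,\E$ are finite-dimensional $C^*$-algebras,
$\gamma:\D\hookr\E$ is left-invertible, $\beta:\CC\surj\E$ is a surjective
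homomorphism, and $\alpha:\D\to\CC$ is a homomorphism with
$\beta\circ\alpha=\gamma$. Then there is a homomorphism $\delta:\E\to\CC$ such
that $\delta\circ\gamma=\alpha$ and $\beta\circ\delta=\id_\E$. In particular,
$\delta$ is left-invertible.
\[
\begin{tikzcd}
\D \arrow[r, "\alpha"] \arrow[d, hook, "\gamma"'] &
\CC \arrow[d, two heads, "\beta"] \\
\E \arrow[r, equal] \arrow[ur, dashed, "\delta"] & \E
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
By (P1) we may assume that $\CC=\E\oplus\J$ and that $\beta$ is the first
projection. Then $\alpha(d)=(\gamma(d),\chi(d))$ for some homomorphism
$\chi:\D\to\J$. Take a left inverse $\pi$ of $\gamma$ and put
$\delta(e)=(e,\chi(\pi(e)))$.
\end{proof}

\begin{lemma}\label{splitting}
Suppose $(\B_k)$ is a left-invertible chain with dense union in $\B$, and
$\beta:\CC\to\B$ is a homomorphism such that $\beta[\CC_k]=\B_k$ for all $k$,
where $(\CC_k)$ is a chain in $\CC$. Then there is a homomorphism
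$\alpha:\B\to\CC$ with $\beta\circ\alpha=\id_\B$.
\end{lemma}

\begin{proof}
Put $\B_0=0$, $\CC_0=0$ and $\alpha_0=0$. Suppose $\alpha_k:\B_k\to\CC_k$
satisfies $\beta\circ\alpha_k=\id_{\B_k}$. Apply Lemma~\ref{lifting} to the
inclusion $\B_k\subseteq\B_{k+1}$, the surjection
$\beta:\CC_{k+1}\surj\B_{k+1}$ and the map $\alpha_k$. This gives an extension
$\alpha_{k+1}:\B_{k+1}\to\CC_{k+1}$ of $\alpha_k$ with
$\beta\circ\alpha_{k+1}=\id_{\B_{k+1}}$. Let $\alpha$ be the common extension of
these maps, given by (P3).
\end{proof}

\section{The universal AF-algebra}\label{univ-sec}

Call homomorphisms $\rho:\D\to\E$ and $\rho':\D\to\E'$ \emph{equivalent} if
$\rho'=\tau\circ\rho$ for some isomorphism $\tau:\E\to\E'$. We define
finite-dimensional algebras $\UU_n$ recursively, starting with $\UU_1=0$. By
(P1) and (P2), the homomorphisms from $\UU_n$ into $C^*$-algebras of linear
dimension at most $n$ fall into finitely many equivalence classes. Choose a set
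$R_n$ containing one representative $\sigma:\UU_n\to\E_\sigma$ of each class,
and put
\begin{equation}\label{formula}
\UU_{n+1}=\UU_n\oplus\bigoplus_{\sigma\in R_n}\E_\sigma,
\qquad
\phi_n(x)=\bigl(x,(\sigma(x))_{\sigma\in R_n}\bigr).
\end{equation}
The first coordinate projection is a left inverse of
$\phi_n:\UU_n\to\UU_{n+1}$. Let $\UU$ be the limit of this sequence. Identifying
$x$ with $\phi_n(x)$, we view $(\UU_n)$ as a left-invertible chain with dense
union in the AF-algebra $\UU$.

\begin{lemma}\label{extension}
Every homomorphism $\rho$ from $\UU_n$ into a finite-dimensional $C^*$-algebra
$\E$ extends to a surjective homomorphism $\UU_m\surj\E$, for some $m>n$.
\end{lemma}

\begin{proof}
Let $l=\max\{n,\dim\E\}$ and let $\pi:\UU_l\to\UU_n$ be a left inverse of the
inclusion. Then $\rho\circ\pi$ extends $\rho$, and
$\rho\circ\pi=\tau\circ\sigma$ for some $\sigma\in R_l$ and some isomorphism
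$\tau:\E_\sigma\to\E$. By \eqref{formula}, the coordinate projection
$\UU_{l+1}\surj\E_\sigma$ extends $\sigma$. Its composition with $\tau$ is the
required surjection.
\end{proof}

\begin{theorem}\label{universal}
Every AF-algebra $\B$ is a quotient of $\UU$. If $\B$ is the limit of a sequence
in $\FF$, then $\B$ is a retract of $\UU$.
\end{theorem}

\begin{proof}
Let $(\B_k)$ be a chain with dense union in $\B$, chosen left-invertible in the
second case. Put $\B_0=0$, $n_0=1$ and $\beta_0=0$. Given a surjection
$\beta_k:\UU_{n_k}\surj\B_k$, regard it as a map into $\B_{k+1}$ and extend it,
by Lemma~\ref{extension}, to a surjection
$\beta_{k+1}:\UU_{n_{k+1}}\surj\B_{k+1}$ with $n_{k+1}>n_k$. By (P3) these maps
have a common extension $\beta:\UU\to\B$. Its range is closed and dense, so it
is surjective. Since $\beta[\UU_{n_k}]=\B_k$, in the second case
Lemma~\ref{splitting} provides a right inverse of $\beta$.
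\end{proof}

\section{The universal AF-algebra as a Fra\"\i ss\'e limit}\label{fr-sec}

We recall the terminology of \cite[Section 5]{GK}, specialized to $\FF$. The
distance between arrows $\phi,\psi:\D\to\E$ is $\|\phi-\psi\|$.

\begin{definition}
To say that $\FF$ is a \emph{\Fr{} category} means the following.
\begin{enumerate}
\item[(JEP)] Any two objects have arrows into a common object.
\item[(NAP)] For $\epsilon>0$ and arrows $\gamma_i:\D\to\E_i$ ($i=1,2$), there
are arrows $\delta_i$ from $\E_i$ into a common object with
$\|\delta_1\circ\gamma_1-\delta_2\circ\gamma_2\|<\epsilon$.
\item[(SEP)] Some countable subcategory $\mathfrak C$ has these two properties.
Every object has an arrow into a $\mathfrak C$-object. For $\epsilon>0$ and
every arrow $\gamma$ whose domain is a $\mathfrak C$-object, there is an arrow
$\delta$ such that $\delta\circ\gamma$ is at distance less than $\epsilon$ from
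a $\mathfrak C$-arrow.
\end{enumerate}
A sequence $(\V_n)$ in $\FF$, with inclusions $\iota_n^m:\V_n\to\V_m$, is a
\emph{\Fr{} sequence} if
\begin{enumerate}
\item[(F)] for every $n$, $\epsilon>0$ and arrow $\gamma:\V_n\to\E$, there are
$m\geq n$ and an arrow $\delta:\E\to\V_m$ with
$\|\delta\circ\gamma-\iota_n^m\|<\epsilon$.
\end{enumerate}
The \emph{\Fr{} limit} $\A_\FF$ is the limit of such a sequence. We say that (F)
holds \emph{exactly} if one can always achieve $\delta\circ\gamma=\iota_n^m$.
\end{definition}

\begin{theorem}\label{fraisse}
The sequence $(\UU_n)$ satisfies {\rm(F)} exactly, and $\FF$ is a \Fr{}
category.
\end{theorem}

\begin{proof}
By Lemma~\ref{extension}, an arrow $\gamma:\UU_n\to\E$ extends to a surjection
$\beta:\UU_m\surj\E$. Lemma~\ref{lifting}, with $\alpha=\iota_n^m$, gives an
arrow $\delta:\E\to\UU_m$ such that $\delta\circ\gamma=\iota_n^m$. So (F) holds
exactly. Since $\UU_1=0$, the case $n=1$ shows that every object has an arrow
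into some $\UU_m$. Hence the algebras $\UU_n$ and their inclusions witness
(SEP).

Given arrows $\gamma_i:\D\to\E_i$, let
$\alpha=(\gamma_1,\gamma_2):\D\to\E_1\oplus\E_2$. Lemma~\ref{lifting}, applied
to each coordinate projection, gives arrows $\delta_i:\E_i\to\E_1\oplus\E_2$
with $\delta_1\circ\gamma_1=\alpha=\delta_2\circ\gamma_2$. This proves (NAP),
and the case $\D=0$ proves (JEP).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{fraisse}, $\FF$ is a \Fr{} category and $\UU$ is its \Fr{}
limit. Theorem~\ref{universal} gives the two remaining assertions.
\end{proof}

The phrase ``the \Fr{} limit'' presupposes the standard fact that the limit does
not depend on the choice of a \Fr{} sequence. For completeness we include the
usual argument (compare \cite{Kubis-ME} and \cite[Remark 6.1]{GK}).

\begin{proposition}
The limit of every \Fr{} sequence $(\V_n)$ in $\FF$ is isomorphic to $\UU$.
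\end{proposition}

\begin{proof}
Apply (F) to $(\V_n)$ with $\epsilon=1$. Projections at distance less than $1$
in a matrix algebra have equal ranks, so by (P2) the maps $\delta\circ\gamma$
and $\iota_n^m$ are conjugate by a unitary of $\V_m$. Conjugating $\delta$ by
this unitary shows that $(\V_n)$ satisfies (F) exactly.

Start with $n_1=m_1=1$ and the arrow $f_1:\UU_1=0\to\V_1$. Using exact (F) for
the two sequences in turn, choose strictly increasing indices and arrows
$g_k:\V_{m_k}\to\UU_{n_{k+1}}$ and $f_{k+1}:\UU_{n_{k+1}}\to\V_{m_{k+1}}$ such
that $g_k\circ f_k$ and $f_{k+1}\circ g_k$ are the inclusions. Then $f_{k+1}$
extends $f_k$ and $g_{k+1}$ extends $g_k$. The two common extensions given by
(P3) are inverse to each other.
\end{proof}

\section{Retracts of the universal AF-algebra}\label{ret-sec}

Lemma~\ref{splitting} uses nothing about $\UU$, and this leads to a
characterization of the retracts of $\A_\FF$. We need two standard perturbation
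results, which played no role above. Let $(\B_n)$ be a chain with dense union in
$\B$, and let $\widetilde\B$ be the unitization of $\B$.
\begin{enumerate}
\item[(P4)] For every finite-dimensional $C^*$-subalgebra $\D\subseteq\B$ and
$\epsilon>0$, there are $n$ and a unitary $u\in\widetilde\B$ with
$\|u-1\|<\epsilon$ and $\D\subseteq u\B_nu^*$ \cite[Lemma III.3.2]{Davidson}.
\item[(P5)] If $(\B'_n)$ is another chain with dense union in $\B$, then there
is a unitary $u\in\widetilde\B$ such that each $u\B_ku^*$ is contained in some
$\B'_n$ \cite[Theorem III.3.5]{Davidson}.
\end{enumerate}
For unital commutative $\B$, the implication (1)$\Rightarrow$(2) below is known,
even for surjections from unital algebras of real rank zero
\cite[Section 4]{HS}. The proof of (3)$\Rightarrow$(1) begins as in
\cite[Lemmas 3.4 and 3.5]{GK}.

\begin{theorem}
For an AF-algebra $\B$, the following are equivalent.
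\begin{enumerate}
\item $\B$ is the limit of a sequence in $\FF$.
\item Every surjective homomorphism from an AF-algebra onto $\B$ splits.
\item $\B$ is a retract of $\A_\FF$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $(\B_k)$ be a left-invertible chain with dense union in
$\B$, let $\beta:\CC\surj\B$ be a surjection, and let $(\CC_n)$ be a chain with
dense union in $\CC$. By (P5), after conjugating $(\B_k)$ by a unitary, we have
$\B_k\subseteq\beta[\CC_{n_k}]$ for some increasing sequence $(n_k)$. Apply
Lemma~\ref{splitting} to the chain $(\CC_{n_k}\cap\beta^{-1}[\B_k])$.

(2)$\Rightarrow$(3). By Theorem~\ref{main}, $\B$ is a quotient of $\A_\FF$.

(3)$\Rightarrow$(1). Fix $\alpha:\B\to\UU$ and $\beta:\UU\to\B$ with
$\beta\circ\alpha=\id_\B$. An \emph{inner retract} of an algebra is the range of
an idempotent endomorphism. Each $\UU_n$ is an inner retract of $\UU$ by (P3),
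since the maps $\UU_m\to\UU_n$ obtained by composing first coordinate
projections extend one another.

We claim that every finite-dimensional $C^*$-subalgebra $\D\subseteq\B$ lies in
a finite-dimensional inner retract of $\B$. By (P4), $\alpha[\D]$ lies in a
unitary conjugate of some $\UU_n$, which is the range of an idempotent
endomorphism $r$ of $\UU$. The endomorphism $\theta=\beta\circ r\circ\alpha$ of
$\B$ has finite-dimensional range and fixes $\D$ pointwise. The ranges of its
powers decrease, so they stabilize at a finite-dimensional algebra
$\E=\theta^N[\B]\supseteq\D$. Then $\theta|_\E$ is an automorphism of $\E$, and
$(\theta|_\E)^{-N}\circ\theta^N$ is idempotent with range $\E$. This proves the
claim.

Now fix a chain $(\B_n)$ with dense union in $\B$ and a dense sequence $(b_i)$
in the unit ball of $\B$. Put $\E_1=0$. Given $\E_k$, use (P4) to find $n$ and
$u$ with $\|u-1\|<1/k$ and $\E_k\subseteq u\B_nu^*$. Increasing $n$, we may
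assume that $b_1,\dots,b_k$ are within $1/k$ of $\B_n$, hence within $3/k$ of
$u\B_nu^*$. Let $\E_{k+1}$ be a finite-dimensional inner retract of $\B$
containing $u\B_nu^*$. Then $(\E_k)$ is a left-invertible chain with dense union
in $\B$.
\end{proof}

\end{document}
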